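\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}

\title[Simple zeros: a three-term certificate]{Simple zeros of the Riemann zeta-function:\\ a certificate in three terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu has shown, on the Riemann Hypothesis, that the simple zeros of $\zeta(s)$ have lower density at least $0.7127406684$. That proof ends with a semidefinite program whose dual solution is stored in a data archive. We give a short proof of the slightly larger bound $0.713$, in which every number is printed and can be checked by hand. We write down three functions on the zeros whose sum has large real part at each multiple zero, and apply the triangle inequality. Their norms come from the second moment of Bui and Heath-Brown and from one further mean value formula, which we prove. The same inequality shows that at least $85.65\%$ of the zeros are distinct.
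\end{abstract}

\maketitle

\section{Introduction}

Write $N(T)$ for the number of nontrivial zeros $\rho$ of $\zeta(s)$ with ordinate $\gamma\in(0,T]$, each repeated according to its multiplicity $m_\rho$. Let $N_s(T)$ count the simple ones and $N_d(T)$ the distinct ones. We are concerned with lower bounds for these two counts under the Riemann Hypothesis (RH).

\subsection{Earlier work}
Montgomery~\cite{Mon} obtained the proportion $\frac23$ of simple zeros from pair correlation. Conrey, Ghosh and Gonek~\cite{CGG} reached $\frac{19}{27}$ by mollifying $\zeta'(\rho)$, under an extra hypothesis that Bui and Heath-Brown~\cite{BHB} later dispensed with. Xu~\cite{Xu} joined the two methods and proved
\[
 \liminf N_s/N\ge0.7127406684,\qquad \liminf N_d/N\ge0.8536823046 .
\]
For the first bound Xu uses sixteen auxiliary Dirichlet polynomials, their fourth moments, mixed moments involving up to eight primes, and a machine-generated semidefinite certificate. The second has a separate proof. A later preprint~\cite[Section~12]{XXX} reports the proportions $0.7152$ and $0.7576$, using Xu's method together with further estimates credited to Knausg{\aa}rd and Liu. Our purpose is to simplify the proof of Xu's theorem, and we claim no record.

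\subsection{Results}
\begin{mainthm}\label{thm:main}
Assume RH. Then
\[
 \liminf_{T\to\infty}\frac{N_s(T)}{N(T)}\ge0.713,\qquad \liminf_{T\to\infty}\frac{N_d(T)}{N(T)}\ge0.8565 .
\]
\end{mainthm}

\subsection{The idea}
At a multiple zero $\zeta'(\rho)$ vanishes, and a certain sum $J(\rho)$ over prime powers has large real part. From these two facts one builds a function $R$ with $\re R\ge1$ at the multiple zeros, and the mean of $|R|^2$ bounds their proportion. This is Xu's second-order argument, which gives $0.7073$.

Only the real part of $R$ matters. We may therefore split $R$ into pieces, and within each piece replace some terms by their complex conjugates. The mean square of $A+\overline B$ can be computed when the product $AB$ is shorter than $T$. We use three pieces, in which the exponents of the lengths of $A$ and $B$ are
\[
 (1,0),\qquad(\tfrac12,\tfrac12),\qquad(\tfrac34,\tfrac14).
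\]
The first piece also contains $U^2$ and the second $|U|^2$, for a single prime polynomial $U$ of length $T^{1/2}$. These terms combine to the square $2(\re U)^2$. The whole certificate is~\eqref{eq:R} below.

\subsection{What is new, and what is borrowed}
The use of Montgomery's inequality and of $\zeta'(\rho)=0$ at the same zero is due to Xu. So is the observation that a polynomial much longer than $T^{1/2}$ can be paired with the mollified derivative. Our use of $U^2$ and $|U|^2$ is a special case of the positivity conditions in~\cite[Section~6]{Xu}. We reprove what we need of this, and quote no result of~\cite{Xu}.

The third piece, with unequal lengths, lies outside Xu's program. It supplies the room that allows a small certificate with round coefficients. The range of lengths that it exploits is the one known from triple correlation~\cite{Hej,RS}. The other simplification is to describe each polynomial by a function of two variables, so that almost all the moments are values of one bilinear form.

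Our treatment of character sums follows~\cite{CGG,BHB}. Writing $\zeta'/\zeta$ as the derivative of a ratio in this problem is a device of Heap, Li and Zhao~\cite{HLZ}. Benli, Elma and Ng~\cite{BEN} use it for the mixed moment with polynomials shorter than $T^{1/2}$. Evaluating smooth M\"obius sums by Fourier inversion and Euler products is standard; see for example~\cite{GT}.

\subsection{Organisation}
Section~\ref{sec:not} fixes notation and states the quoted results. Section~\ref{sec:local} contains the inequality for $J$. In Section~\ref{sec:cert} we state the moments and deduce Theorem~\ref{thm:main}, and in Section~\ref{sec:mean} we prove the moment formulae. The elementary integrals are in Appendix~\ref{app}.

\section{Notation and quoted results}\label{sec:not}

\subsection{Averages}
RH is in force throughout. Put $L=\log T$, $e(x)=e^{2\pi ix}$ and $\ell(s)=L^{-1}\zeta'(s)/\zeta(s)$, and let $\tau$ be the divisor function. Fix a nonzero $W\in C_c^\infty(0,1)$ with $0\le W\le1$. For a function $X$ on the zeros set
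\[
 \E X=\frac1{N_W}\sum_\rho W(\gamma/T)X(\rho),\qquad N_W=\sum_\rho W(\gamma/T)\sim\frac{TL}{2\pi}\int W,
\]
where zeros are repeated according to multiplicity. If $Y$ is a Dirichlet polynomial with real coefficients, then $\overline{Y(\rho)}=Y(1-\rho)$.

\subsection{Polynomials and their kernels}
A \emph{kernel} is a real function $r(a,b)$ on $[0,\infty)^2$. It has \emph{length} $\lambda$ if it vanishes for $a+b\ge\lambda$. To a smooth kernel of length $\lambda$ we attach the Dirichlet polynomial of length $T^\lambda$
\[
 H_r(s)=\sum_{n,h\ge1}\frac{\mu(h)}{(nh)^s}\,\phi_r\Bigl(\frac{\log n}L,\frac{\log h}L\Bigr),\qquad \phi_r(a,b)=-\int_0^ar(x,a+b-x)\,dx .
\]
Thus $\phi_r(0,0)=0$ and $(\partial_b-\partial_a)\phi_r=r$. If $r=k(a+b)$, then $\phi_r=-ak(a+b)$, and $H_r$ is the prime polynomial
\[
 P_k(s)=-\frac1L\sum_n\frac{\Lambda(n)}{n^s}\,k\Bigl(\frac{\log n}L\Bigr).
\]
With the marginals $r^\flat(a)=\int r\,db$ and $r^\sharp(b)=\int r\,da$, define
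\begin{equation}\label{eq:form}
 \langle r_1,r_2\rangle=\iint r_1r_2+\int r_1^\flat r_2^\flat-\int r_1^\sharp r_2^\sharp .
\end{equation}

\subsection{Detectors}
Let $0<\theta<\frac12$. Let $g$ be a real polynomial on $[0,\theta]$, extended by zero, with $\int g\ne0$. We require $g$ to vanish at $\theta$ to a sufficiently high absolute order. Such $g$ are dense in $L^2[0,\theta]$. Put
\[
 f(b)=\int_b^\infty g,\qquad M(s)=\sum_h\frac{\mu(h)}{h^s}f\Bigl(\frac{\log h}L\Bigr),\qquad d_g=\int(b+\tfrac12)g(b)\,db .
\]
The \emph{detector}
\[
 D_g(s)=d_g-L^{-1}\zeta'(s)M(s)
\]
equals $d_g$ at each multiple zero. We assign to it the kernel $r_g=(\frac12-a)g(b)\1_{a\le1}$, for which $\langle r_g,r_g\rangle=\frac1{12}\int g^2+\frac1{12}(\int g)^2$.

\begin{theorem}[Bui--Heath-Brown {\cite[Section~2]{BHB}}]\label{thm:BHB}
Under RH,
\[
 \sum_{0<\gamma\le T}|\zeta'(\rho)M(\rho)|^2\sim\frac{TL^3}{2\pi}\bigl(d_g^2+\langle r_g,r_g\rangle\bigr).
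\]
\end{theorem}

This is their formula for $S_2$. After scaling to $f(0)=1$ and writing $f(b)=P(1-b/\theta)$, the bracket becomes their $\frac13+\theta\int_0^1P+\theta^2(\int_0^1P)^2+\frac1{12\theta}\int_0^1P'^2$.

\subsection{Character sums}
We need three classical estimates, all in~\cite{IK}. Here $\psi$ is a primitive character modulo $q>1$, and $\sum^*$ is a sum over such characters. The P\'olya--Vinogradov inequality and M\"obius inversion give
\[
 \sum_{n\le x,\ (n,v)=1}\psi(n)\ll\tau(v)q^{1/2}\log q .
\]
The Siegel--Walfisz theorem gives $\sum_{n\le x}\Lambda(n)\psi(n)\ll_Ax(\log x)^{-A}$ for $q\le(\log x)^A$. The large sieve gives
\[
 \sum_{q\le Q}\ \sideset{}{^*}\sum_{\psi\bmod q}\Bigl|\sum_{n\le N}a_n\psi(n)\Bigr|^2\le(Q^2+N)\sum_{n\le N}|a_n|^2 .
\]

\section{The inequality at a single zero}\label{sec:local}

The next lemma is Montgomery's inequality in the pointwise form used in~\cite{GG,Xu}.

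\begin{lemma}\label{lem:local}
Let $j\in C_c^\infty(-\frac12,\frac12)$ be real and even, and let $k=j*j$. Uniformly for zeros with $\gamma\asymp T$,
\[
 2\re P_k(\rho)\ge m_\rho\Bigl(\int j\Bigr)^2-\int j^2-o(1).
\]
\end{lemma}

\begin{proof}
The entire function $\Psi(t)=\bigl(\int j(z)e^{iz(t-\gamma)L}dz\bigr)^2$ decays rapidly in horizontal strips and is nonnegative on $\mathbb R$. Its transform is $\widehat\Psi(x)=\int\Psi(t)e^{-itx}dt=\frac{2\pi}Le^{-i\gamma x}k(x/L)$. The explicit formula~\cite[Lemma~1]{GG} reads
\begin{multline*}
 \sum_{\gamma'}\Psi(\gamma')=\Psi(\tfrac i2)+\Psi(-\tfrac i2)+\frac1{2\pi}\int\Psi(t)\Bigl(\re\frac{\Gamma'}\Gamma\Bigl(\frac14+\frac{it}2\Bigr)-\log\pi\Bigr)dt\\
 -\frac1{2\pi}\sum_n\frac{\Lambda(n)}{\sqrt n}\bigl(\widehat\Psi(\log n)+\widehat\Psi(-\log n)\bigr).
\end{multline*}
The values $\Psi(\pm\frac i2)$ are $o(1)$. By Stirling's formula the integral term is $k(0)+o(1)=\int j^2+o(1)$. The last line is $2\re P_k(\rho)$. The left side is at least $m_\rho\Psi(\gamma)$.
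\end{proof}

\section{The certificate}\label{sec:cert}

\subsection{The moments}
For a function $k$ on $[0,\infty)$ supported in $[0,\frac12]$, put $\sigma=\int uk(u)\,du$ and
\begin{equation}\label{eq:Xi}
\begin{split}
 \kappa(a,b)&=\int_a^bk(v)k(a+b-v)\,dv,\\
 \Xi(a,b)&=\kappa(a,b)+2\sigma k(a+b)+\int_0^b\kappa(a,y)\,dy-\int_0^a\kappa(x,b)\,dx .
\end{split}
\end{equation}
The first integral is oriented, so $\kappa$ is antisymmetric.

\begin{theorem}\label{thm:mom}
Let $A$ be a polynomial $H_r$ with $r$ smooth of length less than $1$, or a detector with kernel $r$. Let $B=H_{r'}$ with $r'$ smooth of length less than $1$, and let $U=P_k$ with $k$ smooth of length less than $\frac12$. As $T\to\infty$:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $\E A\to\iint r$, \ $\E A\overline B\to\langle r,r'\rangle$, \ and \ $\E A\overline{U^2}\to\iint r\,\Xi$.
\item If $A=H_r$ and the lengths of $r$ and $r'$ add up to less than $1$, then $\E AB\to0$.
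\item $\E|U|^4\to2(\int uk^2)^2$. If $A=H_r$ with $r$ of length $\frac12$, then
\[
 \E A|U|^2\to\sigma\iint r(a,b)k(a+b)+\iint r\cdot\int uk^2 .
\]
\item If $\theta$ and the length of $k$ add up to less than $\frac12$, then $\E D_gU\to-\frac12\int g\cdot\int u(1-u)k(u)\,du$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:mean}. Since $\E D_g\to0$ and $W\le1$, Theorem~\ref{thm:BHB} adds the bound
\begin{equation}\label{eq:DD}
 \limsup_{T\to\infty}\E|D_g|^2\le\frac{d_g^2+\langle r_g,r_g\rangle}{\int W}-d_g^2,
\end{equation}
whose right side tends to $\langle r_g,r_g\rangle$ as $\int W\to1$.

\subsection{The three functions}
Write $u=a+b$, and let $j(z)=4-2|z|$ on $[-\frac12,\frac12]$, so that $\int j=\frac72$ and $\int j^2=\frac{37}3$. We use five polynomials and two detectors.
\begin{center}
\begin{tabular}{@{}lll@{}}
\toprule
Polynomial&Kernel&Length\\
\midrule
$J$&$(j*j)(u)$&$1$\\
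$U$&$\1_{u<1/2}$&$1/2$\\
$V$&$a\,\1_{u<1/2}$&$1/2$\\
$S$&$\1_{u<1/4}$&$1/4$\\
$G$&$\bigl((6-9a)\1_{1/4<b<1/2}+\1_{b>1/2}\bigr)\1_{u<3/4}$&$3/4$\\
\midrule
Detector&$g(b)$&$d_g$\\
\midrule
$D_1$&$24+256b+30\cdot\1_{b>1/4}$ on $[0,\frac12]$&$2027/48$\\
$D_2$&$23+40b$ on $[0,\frac14]$&$425/96$\\
\bottomrule
\end{tabular}
\end{center}

These data stand for admissible approximations to them. Precisely, we replace $j$, the other four kernels and the two functions $g$ by functions of the types allowed in Sections~\ref{sec:not} and~\ref{sec:local}, close to them in $L^2$ and with strictly smaller lengths. The kernels of $U$ and $S$ remain functions of $u$. We also take $\int W$ close to $1$. All these choices are fixed before $T\to\infty$. Every constant in Lemma~\ref{lem:local}, Theorem~\ref{thm:mom} and~\eqref{eq:DD} is continuous in the data for the $L^2$ norm. Hence the strict numerical inequalities below, which we verify for the data in the table and $\int W=1$, persist for good enough approximations.

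Define
\begin{equation}\label{eq:R}
\begin{aligned}
 R_1&=14+D_1+\tfrac{17}2J-38U+24V-15S-4G+14U^2,\\
 R_2&=-\tfrac23+\re(18U-24V)+14|U|^2,\\
 R_3&=\tfrac52+D_2-5U+4G+15\overline S .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:point}
For large $T$, every zero with $W(\gamma/T)\ne0$ satisfies
\[
 |R_1|+|R_2|+|R_3|\ge108.617\sqrt{2-2/m_\rho}\,.
\]
\end{lemma}

\begin{proof}
We may suppose that $m_\rho\ge2$. The terms in $V$, $S$ and $G$ cancel in the real part of the sum:
\[
 \re(R_1+R_2+R_3)=\tfrac{95}6+\re(D_1+D_2)+\tfrac{17}2\re J+28(\re U)^2-25\re U .
\]
Lemma~\ref{lem:local} gives $\re J\ge\frac{73}{12}+\frac{49}8(m_\rho-2)-o(1)$, and $28x^2-25x\ge-\frac{625}{112}$ for real $x$. Up to $o(1)$, the sum is therefore at least
\[
 \tfrac{95}6+\tfrac{2027}{48}+\tfrac{425}{96}+\tfrac{1241}{24}-\tfrac{625}{112}+52(m_\rho-2)=108.6175\ldots+52(m_\rho-2).
\]
This settles $m_\rho=2$. For $m_\rho\ge3$ the value exceeds $160>108.617\sqrt2$.
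\end{proof}

\begin{lemma}\label{lem:norms}
For large $T$ we have $\E|R_1|^2<45.393^2$, \ $\E|R_2|^2<5.28^2$ and $\E|R_3|^2<7.508^2$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:mom} and~\eqref{eq:DD} give the limits of $\E X\overline Y$ in Table~\ref{tab}. The integrands are written out in Appendix~\ref{app}. The entry for $|D_1|^2$ is an upper bound, which is all we need. The same holds for $|D_2|^2$ below.

\begin{table}[ht]
\centering\footnotesize
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}c|rrrrrrrr@{}}
\toprule
&$1$&$U$&$S$&$V$&$U^2$&$G$&$J$&$D_1$\\
\midrule
$1$&1&0.125&0.03125&0.020833&0&0.429688&1.966667&0\\
$U$&&0.125&0.03125&0.018229&0.031250&0.257650&1.054167&5.536458\\
$S$&&&0.03125&0.000814&0.007813&0.046224&0.331120&1.274740\\
$V$&&&&0.004688&0.002604&0.026147&0.137773&0.622526\\
$U^2$&&&&&0.031250&0.123617&0.263542&2.000803\\
$G$&&&&&&1.702783&3.272426&27.510319\\
$J$&&&&&&&12.502728&65.328810\\
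$D_1$&&&&&&&&769.326389\\
\bottomrule
\end{tabular}
\medskip
\caption{The symmetric matrix of limiting moments, correct to $10^{-6}$.}\label{tab}
\end{table}

In the order of the table, $R_1$ has coefficient vector $(14,-38,-15,24,14,-4,\frac{17}2,1)$. The matrix maps it to approximately
\[
 (24.2792,\ 10.8725,\ 2.8145,\ 1.4247,\ 2.9418,\ 46.4046,\ 148.0166,\ 1028.0254).
\]
The quadratic form is $2060.46$, with an error below $0.03$ from rounding, while $45.393^2>2060.52$.

For $R_2$, let $A=18U-24V$. Then $\E A\to\frac74$, $\E|A|^2\to\frac{549}{20}$, $\E A^2\to0$ and $\E A|U|^2\to\frac7{16}$. Hence
\[
 \E R_2^2\to\frac49+\frac{549}{40}+\frac{196}{32}-\frac43\Bigl(\frac74+\frac{14}8\Bigr)+28\cdot\frac7{16}=\frac{2509}{90}<5.28^2 .
\]

For $R_3$, let $B=\frac52+D_2-5U+4G$. The moments of $D_2$ against $1,U,G,D_2$ are $0$, $1.087240$, $1.027669$ and $20.590278$. With the table they give $\limsup\E|B|^2<49.722$. Parts (b) and (d) of Theorem~\ref{thm:mom} give $\E US\to0$, $\E GS\to0$ and $\E D_2S\to-\frac{35}{384}$, so that $\E BS\to\frac5{64}-\frac{35}{384}=-\frac5{384}$. Therefore
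\[
 \limsup\E|R_3|^2<49.722+\frac{225}{32}-\frac{150}{384}<56.363<7.508^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By the two lemmas and Minkowski's inequality, for large $T$,
\[
 \E\Bigl(2-\frac2{m_\rho}\Bigr)\le\Bigl(\frac{45.393+5.28+7.508}{108.617}\Bigr)^2<0.287 .
\]
Thus $\E(1/m_\rho)>0.8565$. Since $2-2/m\ge1$ for $m\ge2$, also $\E\1_{m_\rho=1}>0.713$. Finally $N_d(T)\ge N_W\E(1/m_\rho)$, $N_s(T)\ge N_W\E\1_{m_\rho=1}$, and $N_W/N(T)\to\int W$. Let $\int W\to1$. \qed

\section{The mean values}\label{sec:mean}

\subsection{Statement}
Call a Dirichlet polynomial a \emph{superposition of degree} $\sum_i\varepsilon_i$ if, for $\re s>1$, it equals
\[
 \int\prod_{i=1}^n\zeta(s+x_i/L)^{\varepsilon_i}\,d\nu(x),\qquad\varepsilon_i=\pm1 .
\]
Here $\nu$ is a complex measure on the lines $\re x_i=1$, independent of $T$, with sufficiently many finite absolute moments. The coefficient of $m^{-s}$ is then $\ll\tau(m)^{O(1)}$. Products of superpositions are superpositions, and $1$ is the empty product.

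Extend $\phi_r$ to a function in $C_c^\infty(\mathbb R^2)$ and apply Fourier inversion to $e^{a+b}\phi_r$. This gives $\phi_r(a,b)=\int e^{-\beta a-\alpha b}d\nu$, whence
\begin{equation}\label{eq:rep}
 H_r(s)=\int\frac{\zeta(s+\beta/L)}{\zeta(s+\alpha/L)}\,d\nu,\qquad \int d\nu=0,\qquad r(a,b)=\int(\beta-\alpha)e^{-\beta a-\alpha b}\,d\nu .
\end{equation}
In the same way $M(s)=\int\zeta(s+\alpha/L)^{-1}d\nu$, where $f(b)=\int e^{-\alpha b}d\nu$.

\begin{proposition}\label{prop}
Fix $\delta>0$ and $\theta<\frac12$. Let $Y$ be a superposition of degree $0$ and length at most $T^{1-\delta}$, with shifts $y_j$, signs $\varepsilon_j'$ and measure $\nu'$. Put
\[
 Y^*(x)=\prod_j(x+y_j)^{-\varepsilon'_j},\qquad
 \Phi=\Bigl(1-\sum_i\frac{\varepsilon_i}{x_i}-\sum_j\frac{\varepsilon_j'}{y_j}\Bigr)\prod_iY^*(x_i)^{\varepsilon_i}.
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $X$ is a superposition of degree $0$ and length at most $T^{1-\delta}$, with data $x_i,\varepsilon_i,\nu$, then
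\[
 \E X(\rho)Y(1-\rho)\to\iint\Phi\,d\nu\,d\nu' .
\]
\item Let $X(s)=\zeta(s+\beta/L)B(s)$, where $B$ is a superposition of degree $-1$ and length at most $T^\theta$, with bounded coefficients and data $x_i,\varepsilon_i$ $(i\ge1)$, $\nu$. Include $(x_0,\varepsilon_0)=(\beta,1)$ in the definition of $\Phi$. Then, uniformly for $|\beta|=\frac14$,
\[
 \E X(\rho)Y(1-\rho)\to\iint\Bigl[\Phi+\frac{e^{-\beta}}\beta Y^*(0)\prod_{i\ge1}\Bigl(\frac{x_iY^*(x_i)}{x_i-\beta}\Bigr)^{\varepsilon_i}\Bigr]d\nu\,d\nu' .
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Proposition~\ref{prop}}
We may assume that $\delta<\min(\frac14,1-2\theta)$. We write $X_n$ for the $n$th coefficient of a Dirichlet series $X$, and $[X,Y]=\sum_nX_nY_n/n$. In error terms $A$ is arbitrarily large.

\emph{Step 1: the contour.} Let $\omega(s)=\pi^{-1/2}\int W(v/T)\exp((s-\frac12-iv)^2)\,dv$, and let $t$ denote the imaginary part of $s$. The function $\omega$ is entire. In a fixed vertical strip it satisfies $\omega(s)=W(t/T)+O(1/T)$ and $\omega^{(n)}(s)\ll T^{-n}$, and it has Gaussian decay away from the range $t\asymp T$. By the convexity bound, $X(\rho)Y(1-\rho)\ll T^{1-\delta/2+\varepsilon}$ for $\gamma\asymp T$. So we may replace $W(\gamma/T)$ by $\omega(\rho)$.

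Write $\zeta(s)=\chi(s)\zeta(1-s)$. The residue theorem and $\frac{\zeta'}\zeta(s)=\frac{\chi'}\chi(s)-\frac{\zeta'}\zeta(1-s)$ show that $\sum_\rho\omega(\rho)X(\rho)Y(1-\rho)$ equals
\begin{multline}\label{eq:contour}
 \frac1{2\pi i}\int_{(2)}\Bigl(L\ell(s)-\frac{\chi'}\chi(s)\Bigr)X(s)Y(1-s)\omega(s)\,ds\\
 +\frac L{2\pi i}\int_{(-1)}X(s)\,(\ell Y)(1-s)\,\omega(s)\,ds+O(1).
\end{multline}
Here the term with $\chi'/\chi$ has been moved to the right-hand line. The poles on the real axis are negligible because $\omega$ is tiny there.

\emph{Step 2: diagonal terms.} Expand the first integral. If $m\ne n$ and $n\le T^{1-\delta}$, then $|\log(m/n)|\gg T^{\delta-1}$. Repeated integration by parts therefore removes the off-diagonal terms. Since $-\chi'/\chi=L+O(1)$ for $t\asymp T$, the integral divided by $N_W$ is
\[
 (1+o(1))[\ell X,Y]+(1+o(1))[X,Y]+o(1).
\]
In case (i) the second integral gives $(1+o(1))[X,\ell Y]+o(1)$ for the same reason.

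To evaluate $[X,Y]$, insert the superpositions. For fixed shifts the sum is an Euler product, and it is $O(L^{O(1)})$ even with absolute values. So shifts larger than $L^{1/2}$ may be discarded. Divide the Euler product by $\prod_{i,j}\zeta(1+(x_i+y_j)/L)^{\varepsilon_i\varepsilon_j'}$. The local factors of the quotient are $1+O(p^{-3/2})$, and they equal $1$ when all shifts vanish. Hence the quotient is uniformly $1+o(1)$. Using $\zeta(1+z)\sim1/z$ we get
\[
 [X,Y]\to\iint\prod_iY^*(x_i)^{\varepsilon_i}\,d\nu\,d\nu' .
\]
Next,
\begin{equation}\label{eq:eta}
 \ell(s)=\frac\partial{\partial\eta}\,\frac{\zeta(s+\eta/L)}{\zeta(s)}\Big|_{\eta=0}.
\end{equation}
Repeat the argument with this extra ratio, and use Cauchy's formula on $|\eta|=\frac14$. For $[\ell X,Y]$ the integrand acquires the factor $-\sum\varepsilon_j'/y_j$. For $[X,\ell Y]$ in case (i) it acquires $-\sum\varepsilon_i/x_i$. This proves (i). For (ii) it remains to evaluate the second term of~\eqref{eq:contour}.

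\emph{Step 3: stationary phase.} Put $C(w)=\zeta(w-\beta/L)\ell(w)Y(w)$, so that the integrand is $\chi(s+\beta/L)B(s)C(1-s)\omega(s)$. Stirling's expansion of $\chi(s)$ has leading term $(t/2\pi)^{1/2-s}e^{i(t+\pi/4)}$. For $x\asymp T$, stationary phase at $t=2\pi x$ gives
\[
 \frac1{2\pi i}\int_{(-1)}\chi(s+\beta/L)x^{s-1}\omega(s)\,ds=e(x)x^{-\beta/L}W(2\pi x/T)+O(1/T).
\]
For all other $x>0$ the integral is $O(T^{-A}x^{-2})$, by integration by parts. So the second term of~\eqref{eq:contour} is $L\mathcal M+O(T^{\theta+\varepsilon})$, where
\[
 \mathcal M=\sum_{h\le T^\theta}\frac{B_h}h\sum_mC_m\,e\Bigl(\frac mh\Bigr)\Bigl(\frac mh\Bigr)^{-\beta/L}W\Bigl(\frac{2\pi m}{hT}\Bigr).
\]
By orthogonality, $e(m/h)$ is the average of $\sum_{a\bmod h}\psi(a)e(am/h)$ over all characters $\psi$ modulo $h$. Pass to primitive characters and remove the condition $(a,h)=1$ by M\"obius inversion. This gives
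\begin{equation}\label{eq:chars}
 e\Bigl(\frac mh\Bigr)=\frac{c_h(m)}{\varphi(h)}+\frac1{\varphi(h)}\sum_{\substack{qd=h\\q>1}}\ \sideset{}{^*}\sum_{\psi\bmod q}\mathfrak g(\psi)\sum_{v\mid(m,d)}v\,\mu\Bigl(\frac dv\Bigr)\psi\Bigl(\frac dv\Bigr)\overline\psi\Bigl(\frac mv\Bigr).
\end{equation}
Here $c_h$ is Ramanujan's sum and $\mathfrak g(\psi)$ is the Gauss sum, of absolute value $\sqrt q$.

\emph{Step 4: the terms with $q>1$.} Fix $d$, a divisor $v$ of $d$, and a dyadic range $q\sim Q\le T^\theta$. Replace $m$ by $vm$, so that $m\asymp N:=QdT/v\ge QT$. With $W_1(y)=y^{-\beta/L}W(2\pi y)$, we claim that
\begin{equation}\label{eq:claim}
 \sum_{q\sim Q}\ \sideset{}{^*}\sum_{\psi\bmod q}\Bigl|\sum_mC_{vm}\psi(m)W_1\Bigl(\frac{vm}{qdT}\Bigr)\Bigr|\ll\tau(v)^{O(1)}Q^{1/2}NL^{-A}.
\end{equation}
This sum enters $\mathcal M$ with weight $O(Lvd^{-2}Q^{-3/2})$. So the claim bounds the total contribution of $q>1$ by $TL^{2-A}\sum_{d\le T}\tau(d)^{O(1)}/d=o(T)$.

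The sequence $-LC_m$ is the convolution of $\Lambda(n)$, $n^{\beta/L}$ and $Y_n$. For any convolution we have, by~\cite[Lemma~3]{CGG},
\[
 (f_1*\dots*f_n)(vm)=\sum_{v_1\cdots v_n=v}(\tilde f_1*\dots*\tilde f_n)(m),\qquad \tilde f_i(m)=f_i(v_im)\1_{(m,v_1\cdots v_{i-1})=1}.
\]
Split the variables into dyadic ranges of sizes $N_i$ with $\prod N_i\asymp N$, and separate them by Mellin inversion of $W_1$. This introduces a factor $m^{-it}$, integrated against a rapidly decreasing function of $t$. Powers of $1+|t|$ from partial summation are thus harmless.

Suppose first that $Q\le L^{A'}$, with $A'$ fixed. Use the three factors in the order listed. Since $N_3\le T^{1-\delta}$, one of $N_1,N_2$ is $\gg T^{\delta/2}$. If it is $N_2$, P\'olya--Vinogradov saves a power of $T$ for each character. If it is $N_1$ and $v_1=1$, Siegel--Walfisz saves any power of $L$. If it is $N_1$ and $v_1>1$, that factor has only $O(1)$ nonzero terms. In each case~\eqref{eq:claim} follows.

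Now let $Q>L^{A'}$. Before splitting, substitute Heath-Brown's identity
\[
 \Lambda=2\mu_z*\log-\mu_z*\mu_z*1*\log,\qquad\mu_z(n)=\mu(n)\1_{n\le z},\quad z=T^{3/4}.
\]
It is valid up to $T^{3/2}$, and $vm\ll T^{1+\theta}$. If some $N_i$ exceeds $T^{1-\delta}$, its factor is $1$, $\log n$ or $n^{\beta/L}$. P\'olya--Vinogradov then gives the bound $Q^{5/2}NT^{\delta-1+\varepsilon}$, which suffices because $2\theta+\delta<1$. Otherwise some product $N'$ of the $N_i$ lies in $[T^{(1-\delta)/2},T^{1-\delta}]$: take a single $N_i$ if one lies there, and if not, multiply them until the interval is reached. Cauchy--Schwarz and the large sieve bound this block by $(\tau(v)L)^{O(1)}$ times
\[
 \Bigl(N(Q^2+N')\Bigl(Q^2+\frac N{N'}\Bigr)\Bigr)^{1/2}
 =Q^{1/2}N\Bigl(\frac1Q+\frac{QN'}N+\frac Q{N'}+\frac{Q^3}N\Bigr)^{1/2}.
\]
The last three terms in the bracket are at most $T^{-\delta}$, $T^{\theta-(1-\delta)/2}$ and $T^{2\theta-1}$. Taking $A'$ large proves~\eqref{eq:claim}.

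\emph{Step 5: the Ramanujan sum.} By~\eqref{eq:eta} we may replace $C$ by $KY$, where
\[
 K(w)=\zeta(w-\beta/L)\zeta(w+\eta/L)/\zeta(w),\qquad|\eta|=\tfrac14,
\]
and differentiate at $\eta=0$ at the end by Cauchy's formula. Let $\widetilde W$ be the Mellin transform of $W$. The first term of~\eqref{eq:chars} contributes
\[
 \frac1{2\pi i}\int_{(2)}\widetilde W\Bigl(w-\frac\beta L\Bigr)\Bigl(\frac T{2\pi}\Bigr)^{w-\beta/L}Z(w)\,dw,\qquad
 Z(w)=\sum_{h,m}\frac{B_hC_m}{h^{1-w}m^w}\,\frac{c_h(m)}{\varphi(h)} .
\]
We have $c_h(nm)/\varphi(h)=c_l(m)/\varphi(l)$ with $l=h/(h,n)$. Therefore
\begin{equation}\label{eq:Z}
 Z(w)=K(w)\sum_{h,n}\frac{B_hY_n}{h^{1-w}n^w}\,F_{h/(h,n)}(w),
\end{equation}
where $F_l$ is multiplicative in $l$ and
\[
 F_{p^a}(w)=\Bigl(\sum_{i\ge0}\frac{K_{p^i}}{p^{iw}}\Bigr)^{-1}\Bigl(\sum_{i\ge a}\frac{K_{p^i}}{p^{iw}}-\frac{K_{p^{a-1}}}{(p-1)p^{(a-1)w}}\Bigr).
\]
In particular $F_l(w)\ll\tau(l)^{O(1)}l^{1/(4L)-\min(1,\re w)}$ for $\re w\ge\frac34$. By RH we may move the line to $\re w=\frac34$, where the integral is
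\[
 \ll T^{3/4+\varepsilon}\sum_{h\le T^\theta}\frac1h\sum_{n\le T^{1-\delta}}\Bigl(\frac{(h,n)}n\Bigr)^{3/4}\ll T^{1-\delta/4+2\varepsilon}.
\]
The poles crossed lie inside the circle $w=1+x/L$, $|x|=\frac12$, and we keep their contribution as an integral over this circle.

On the circle, insert the superpositions for $B$ and $Y$ in~\eqref{eq:Z}. For fixed shifts the double sum converges absolutely and is $O(L^{O(1)})$, by the bound for $F_l$. Thus shifts larger than $L^{1/2}$ may again be discarded. Now $B_h$ and $C_m$ are multiplicative, and the Euler factor of $Z$ is
\[
 1+C_pp^{-w}-B_pp^{w-2}+B_pC_pp^{-1}+O(p^{-3/2}).
\]
Up to $O(p^{-3/2})$ this is the Euler factor of
\[
 C(w)\prod_{i\ge1}\Bigl(\frac{C(1+x_i/L)}{\zeta(2-w+x_i/L)}\Bigr)^{\varepsilon_i}.
\]
When $w=1$ and all shifts (including $\beta,\eta$) vanish, we have $B_h=\mu(h)$ and $C_m=1$, and both factors are exactly $(1-1/p)^{-1}$. As in Step~2, it follows that
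\[
 Z(w)\sim L\,C^*(x)\prod_{i\ge1}\bigl((x_i-x)C^*(x_i)\bigr)^{\varepsilon_i},\qquad C^*(x)=\frac{xY^*(x)}{(x-\beta)(x+\eta)} .
\]
Differentiating in $\eta$, we find that $L\mathcal M/N_W$ tends to the integral against $d\nu\,d\nu'$ of
\[
 \frac1{2\pi i}\oint_{|x|=1/2}\frac{e^{x-\beta}Y^*(x)}{x-\beta}\Bigl(-\frac1x-\sum_{i\ge1}\frac{\varepsilon_i}{x_i}\Bigr)\prod_{i\ge1}\Bigl(\frac{(x_i-x)Y^*(x_i)}{x_i-\beta}\Bigr)^{\varepsilon_i}dx .
\]
The residue at $x=\beta$, added to the two terms from Step~2, gives $\Phi$. The residue at $x=0$ is the additional term in (ii). \qed

\subsection{Proof of Theorem~\ref{thm:mom}}
For a bounded kernel $r$ and $\re\alpha,\re\beta>0$ write
\[
 \Lap r=\iint(\beta-\alpha)e^{-\beta a-\alpha b}r(a,b)\,da\,db .
\]
Then $\Lap1=\frac1\alpha-\frac1\beta$, and
\begin{equation}\label{eq:mult}
 \Lap1\cdot\Lap r=\Lap\Bigl(\int_0^br(a,y)\,dy-\int_0^ar(x,b)\,dx\Bigr).
\end{equation}
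If $X$ involves the single ratio in~\eqref{eq:rep}, then
\[
 \Phi=(1+\Lap1+\lambda)\,\Omega,\qquad\Omega=Y^*(\beta)/Y^*(\alpha),\qquad\lambda=-\sum_j\varepsilon_j'/y_j .
\]
Under multiplication of $Y$'s, $\Omega$ is multiplicative and $\lambda$ is additive. If $Y$ too involves a single ratio, with shifts $\beta',\alpha'$, then $\lambda=1/\alpha'-1/\beta'$ and
\[
 \Omega=1+\frac{(\beta-\alpha)(\beta'-\alpha')}{(\beta+\beta')(\alpha+\alpha')}=1+\Lap\bigl((\beta'-\alpha')e^{-\beta'a-\alpha'b}\bigr).
\]
So for $Y=H_{r'}$, \eqref{eq:rep} gives
\begin{equation}\label{eq:one}
 \int\Omega\,d\nu'=\Lap r',\qquad\int\lambda\Omega\,d\nu'=\iint r'+\Lap\Bigl(\int_b^\infty r'(a,y)\,dy-\int_a^\infty r'(x,b)\,dx\Bigr).
\end{equation}
For $Y=U$ these two values are $\Lap k:=\int k(u)(e^{-\alpha u}-e^{-\beta u})\,du$ and $\sigma$. Moreover $(\Lap k)^2=\Lap\kappa$. This follows on integrating by parts, since $(\partial_a-\partial_b)\kappa=-2k(a)k(b)$ and $\kappa(0,u)=-\kappa(u,0)=\int_0^uk(v)k(u-v)\,dv$.

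\emph{Part (a).} By~\eqref{eq:mult} and~\eqref{eq:one}, for $Y=1$, $H_{r'}$ and $U^2$,
\begin{equation}\label{eq:PhiXi}
 \int\Phi\,d\nu'=m_Y+\Lap\Xi_Y,
\end{equation}
where $(m_Y,\Xi_Y)$ is respectively
\[
 (1,1),\qquad\Bigl(\iint r',\ r'(a,b)+r'^{\flat}(a)-r'^{\sharp}(b)\Bigr),\qquad(0,\Xi).
\]
Integrating against $\nu$ gives $\E H_r\overline Y\to\iint r\,\Xi_Y$, as required. The case $X=1$ of Proposition~\ref{prop}(i) gives $\E\overline Y\to m_Y$.

For a detector use Proposition~\ref{prop}(ii) with $B=M$. In all three cases $\Xi_Y$ is independent of $a$ for $a\ge1$. So the range $a>1$ contributes
\[
 (\beta-\alpha)\frac{e^{-\beta}}\beta\int e^{-\alpha b}\,\Xi_Y(1,b)\,db
\]
to $\Lap\Xi_Y$, and this expression continues~\eqref{eq:PhiXi} to $\re\beta>-1$. Comparing residues at $\beta=0$ gives $\alpha\int e^{-\alpha b}\Xi_Y(1,b)\,db=\int Y^*(0)/Y^*(\alpha)\,d\nu'$. Hence the additional term in (ii) cancels the range $a>1$ exactly. Integrating over $\alpha$, we obtain
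\[
 \E\,\zeta(\rho+\beta/L)M(\rho)\overline{Y(\rho)}\to f(0)m_Y+\iint_{a\le1}e^{-\beta a}\bigl(\beta f(b)-g(b)\bigr)\Xi_Y .
\]
Both sides are holomorphic in $|\beta|\le\frac14$, so the convergence is uniform in this disc. The left side vanishes at $\beta=0$ for every admissible $g$. Therefore $\int_0^1\Xi_Y(a,b)\,da=m_Y$ for $b<\frac12$. The derivative at $\beta=0$ now gives
\[
 \E\,L^{-1}\zeta'M\overline Y\to\iint_{a\le1}(f+ag)\,\Xi_Y=d_gm_Y-\iint r_g\,\Xi_Y .
\]
This is (a) for $D_g$.

\emph{Part (b).} Take $X=AB$ and $Y=1$. Each term of $\Phi$ depends on the shifts of at most one of $A$ and $B$, and both measures have total mass zero.

\emph{Part (c).} By Step~2, $\E|U|^4$ is asymptotically $[U^2,U^2]+2[\ell U^2,U^2]$. Integers with a repeated prime factor contribute $o(1)$ to these sums. What remains comes from products of two distinct primes in the first sum, and it tends to $2(\int uk^2)^2$ by Mertens' theorem.

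Next take $X=U$ and $Y=AU$. By~\eqref{eq:one}, $\int\Phi\,d\nu'$ is $\sigma\Lap r+(\iint r)\Lap k$ plus products of two or more $\Lap$-transforms. Each such product is $(\beta-\alpha)^2$ times a Laplace transform. Its integral against the measure of $U$ is zero, because $(\partial_b-\partial_a)^2\bigl(ak(a+b)\bigr)=0$. The two remaining terms give the stated limit.

\emph{Part (d).} Use Proposition~\ref{prop}(ii) with $B=MU$ and $Y=1$. The coefficients of $B$ are bounded because $\sum_{n\mid h}\Lambda(n)=\log h$. If $\beta',\alpha'$ are the shifts of $U$, the integrand is
\[
 1-\frac1\beta+\frac1\alpha+\Bigl(\frac1{\alpha'}-\frac1{\beta'}\Bigr)+\frac{(\alpha-\beta)e^{-\beta}}{\alpha\beta}\Bigl(1-\frac{\beta(\beta'-\alpha')}{\alpha'(\beta'-\beta)}\Bigr).
\]
By~\eqref{eq:rep} its integral is
\[
 \sigma f(0)+\Bigl(\beta\int f-f(0)\Bigr)\int k(u)\int_{1-u}^1e^{-\beta a}\,da\,du .
\]
The derivative at $\beta=0$ is $\sigma\int f+f(0)\int(u-\frac12u^2)k(u)\,du$. Subtracting it from $d_g\sigma=\sigma\int f+\frac12\sigma f(0)$ gives (d). \qed

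\appendix
\section{The integrals}\label{app}

We list the piecewise polynomials from which Table~\ref{tab} is computed. Marginals and the functions $p_A$ below vanish on the parts of $[0,1]$ that are not mentioned.

\subsection*{Kernel of $J$}
On $[0,\frac12]$, $(j*j)(u)=\frac{37}3-9u-8u^2+2u^3$. On $[\frac12,1]$ it is $9t+6t^2+\frac23t^3$ with $t=1-u$.

\subsection*{Marginals}
For $V$ we have $r^\flat=a(\frac12-a)$ and $r^\sharp=\frac12(\frac12-b)^2$ on $[0,\frac12]$. For a detector, $r^\flat=(\frac12-a)\int g$ on $[0,1]$ and $r^\sharp=0$. Here $\int g=\frac{103}2$ for $D_1$ and $\int g=7$ for $D_2$. For $G$, with $t=\frac34-b$,
\[
 r^\flat=\begin{cases}\frac14(7-13a),&0\le a\le\frac14,\\(6-9a)(\frac12-a),&\frac14\le a\le\frac12,\end{cases}\qquad
 r^\sharp=\begin{cases}6t-\frac92t^2,&\frac14<b<\frac12,\\t,&\frac12<b<\frac34.\end{cases}
\]
With~\eqref{eq:form} these give the moments among $V$, $G$ and the detectors. The exact values used for $R_2$ are $\E V\to\frac1{48}$, $\E V\overline U\to\frac7{384}$ and $\E|V|^2\to\frac3{640}$.

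\subsection*{Moments against $U^2$}
For $k=\1_{[0,1/2]}$ we have $\sigma=\frac18$ and $\kappa=(|a-\frac12|-|b-\frac12|)\1_{a+b<1}$. From~\eqref{eq:Xi},
\begin{align*}
 \Xi(a,b)&=b-a+\tfrac12(a^2+b^2)-2ab+\tfrac14\1_{a+b<1/2}&&(a,b\le\tfrac12),\\
 \Xi(a,\tfrac12+t)&=\tfrac58-2a-\tfrac12t+\tfrac12(a^2-t^2)&&(t\ge0,\ a+t\le\tfrac12),\\
 \int_0^1(\tfrac12-a)\,\Xi(a,b)\,da&=\tfrac1{192}+\tfrac1{12}b+\tfrac18b^2-\tfrac16b^3&&(b\le\tfrac12).
\end{align*}

\subsection*{Moments against $U$, $S$ and $J$}
Integrating along the lines $a+b=u$ gives $\E A\overline{P_k}\to\int k(u)p_A(u)\,du$. For $A=1$ we have $p_A=u$, and for $A=P_{k_1}$ we have $p_A=uk_1(u)$. On $[0,\frac12]$,
\[
 p_{U^2}=\tfrac14u,\qquad p_V=-\tfrac18u+u^2-\tfrac12u^3 .
\]
On $[0,\frac14]$, $[\frac14,\frac12]$ and $[\frac12,\frac34]$, with $v$ the distance from the left endpoint, $p_G$ is respectively
\[
 \tfrac74v-\tfrac{13}8v^2,\qquad\tfrac{43}{128}+\tfrac{81}{16}v-\tfrac{27}4v^2+\tfrac92v^3,\qquad\tfrac54-\tfrac32v+\tfrac12v^2 .
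\]
Finally, on $[0,1]$,
\[
 p_{D_g}(u)=\tfrac12u(1-u)\int g+\int_0^u(\tfrac12+b-u)g(b)\,db .
\]

\end{document}
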